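\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{fed}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{exa}[teo]{Example}
\newtheorem{notas}[teo]{Notations}

\def\R{\mathbb R}\def\C{\mathbb C}\def\K{\mathbb K}\def\I{\mathbb I}
\def\T{\mathbb T}\def\E{\mathbb E}
\def\cF{\mathcal F}\def\cG{\mathcal G}\def\cJ{\mathcal J}\def\ca{\mathbf a}
\def\la{\lambda}\def\vfi{\varphi}\def\eps{\varepsilon}
\def\da{^\downarrow}\def\ua{^\uparrow}\def\Id{\mathrm{Id}}
\def\EOE{\hfill$\triangle$}\def\pausa{\medskip\noindent}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gen}{span}\DeclareMathOperator{\FP}{FP}
\DeclareMathOperator{\dist}{dist}

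\begin{document}

\title{Frame completions with prescribed norms:\\ descent to global minimizers and sharp rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix a finite sequence $\cF_0$ in $\R^d$ or $\C^d$, and complete it with $k$ vectors of prescribed squared norms $a_1,\dots,a_k$. Massey, Rios and Stojanoff proved that the local minimizers of a strictly convex potential on the set of complex completions are global. We prove, over both fields, that the global minimizers are reached by descent, and we determine how fast. Every critical point of a smooth convex potential is a global minimizer or a strict saddle. Every completion is joined to an optimal one by a path along which all convex potentials decrease. For smooth strongly convex potentials, gradient descent converges from almost every starting point to an optimal completion, with error $O(n^{-2})$ after $n$ steps; this exponent is optimal. We also study a parameter-free Cholesky iteration which decreases all convex potentials at once. We compute its limit spectrum for every starting frame. From a random start, its expected error for the potential of $x\log x$ is at most $(\log d+2)(a_1+\dots+a_k)/n$, whatever $\cF_0$ is, and this bound is asymptotically sharp as $d\to\infty$. As an application we obtain convergence guarantees for Strawn's frame operator distance.
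\end{abstract}

\noindent AMS subject classification: 42C15, 15A42, 90C26.

\noindent Keywords: frame completions, convex potentials, majorization, gradient descent, frame scaling.

\tableofcontents

\section{Introduction}

Let $\K=\R$ or $\C$. A finite sequence $\cF=\{f_i\}$ in $\K^d$ is a frame when its frame operator $S_\cF=\sum_i f_if_i^*$ is invertible. Reconstruction from a frame is most stable when the eigenvalues of $S_\cF$ are close together. Their spread is measured by the convex potentials ${\rm P}_\vfi(\cF)=\tr\vfi(S_\cF)$, where $\vfi$ is a convex function. The choice $\vfi(x)=x^2$ gives the frame potential of Benedetto and Fickus \cite{BF}, who proved that its local minimizers among unit norm sequences are global.

\pausa
In the completion problem of \cite{FMP} a sequence $\cF_0$ is given, and one appends to it a sequence $\cG=\{g_i\}_{i=1}^k$ with $\|g_i\|^2=a_i$. Massey, Ruiz and Stojanoff \cite{MRuS} showed that there are \emph{optimal} completions, which minimize all convex potentials simultaneously (see also \cite{FMaP}, and \cite{VA} in the language of CDMA systems). The main theorem of Massey, Rios and Stojanoff \cite{MRS} says that, for $\K=\C$ and $\vfi$ strictly convex, every local minimizer of $\cG\mapsto{\rm P}_\vfi(\cF_0,\cG)$ is optimal. They later proved the analogue for strictly convex unitarily invariant norms \cite{MRS2}. For the frame potential, the absence of other local minima had also been found by Anigstein and Anantharam \cite{AA}, who deduced the convergence of an iteration in which noise is added at every round.

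\pausa
These theorems were motivated by descent algorithms, but they do not show that descent finds a minimizer. A degenerate saddle can attract an open set, and even nondegenerate saddles can cause exponential delays \cite{Du}. More is known when $\cF_0=\emptyset$ and $\vfi(x)=x^2$. For unit norms, Mixon, Needham, Shonkwiler and Villar \cite{MNSV} proved that second order critical points are global minimizers, and that the gradient flow takes almost every point to a tight frame. Needham and Shonkwiler \cite{NS} extended the second result to fusion frames when tight ones exist. Casazza, Fickus and Mixon \cite{CFM} proved geometric convergence near unit norm tight frames when $k$ and $d$ are coprime. The global results on the flow rely on the fact that it stays in an orbit of the general linear group. This is not enough for completions, because the flow changes the position of $\cG$ relative to the eigenspaces of $S_{\cF_0}$.

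\pausa
We prove the following, for both fields and for arbitrary $\cF_0$ and $a_1,\dots,a_k$. By the \emph{excess} of a completion we mean its potential minus the minimum.
\begin{enumerate}
\item If $\vfi$ is convex and $C^1$, then from each critical point with positive excess the potential can be decreased at second order (Theorem \ref{saddle}). Strict convexity is not needed.
\item Every non-optimal completion is joined to an optimal one by a path along which the spectrum strictly decreases for majorization (Theorem \ref{paths}). This contains the main theorem of \cite{MRS}, with an independent proof.
\item If $\vfi$ is $C^2$ and $\vfi''>0$, gradient descent with a small constant step converges to an optimal completion from almost every starting point. The excess is $O(n^{-2})$. This exponent is optimal, and for generic data the convergence is geometric (Theorem \ref{gd} and Example \ref{ex gd}).
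\item Consider the iteration that factors $S_{\cF_0}+S_\cG=LL^*$, with $L$ block lower triangular in an ordered eigenbasis of $S_{\cF_0}$, and replaces $g_i$ by the rescaled vector $L^{-1}g_i$. It decreases all convex potentials and converges from every starting frame. A closed formula gives the limit spectrum. From a random start, the expected excess for $\vfi(x)=x\log x$ is at most
\[
\frac{(\log d+2)(a_1+\dots+a_k)}{n}\qquad\text{for every } n\ge1 ,
\]
and the excess of every other smooth convex potential is controlled by this one. The factor $\log d+2$ is sharp up to $1+o(1)$ (Theorem \ref{chol} and Example \ref{ex chol}).
\end{enumerate}
The constants in item 3 depend on the data and on the starting point. We do not obtain a bound like that of item 4 for ordinary gradient descent with a general $\cF_0$; see Remark \ref{open}.

\pausa
Several of our tools have precedents. The iteration in item 4 is Tyler's \cite{Ty} when $\cF_0=\emptyset$, and in general it is a form of the triangular scaling of Franks \cite{Fr}. Bounding the number of steps by a logarithmic potential is the capacity method of Gurvits \cite{Gu}. Limits of scaling procedures on non-scalable inputs are described in \cite{HHS,HS}, in the spirit of Kirwan's stratification \cite{Ki}. General algorithms for convex optimization on moment polytopes are developed by Do\u{g}an, Sakabe and Walter \cite{DSW}. Our contribution in item 4 is the analysis for completions: simultaneous monotonicity, convergence of the vectors themselves, the formula for the limit and the sharp constant. Further credits are given where the ideas are used.

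\pausa
Section \ref{prelim} fixes the notation and recalls the known results that we need. Section \ref{crit} studies critical points and proves a gradient inequality. The main results are in Section \ref{main}, and Section \ref{appl} applies them to frame operator distances. The formula for the limit spectrum is proved in Section \ref{app} (Appendix).

\section{Preliminaries}\label{prelim}

\subsection{Preliminaries from matrix analysis and dynamics}

{\bf Notations and terminology}. Throughout, $d\ge2$ and $\I_d=\{1,\dots,d\}$. We write $\|\cdot\|_2$ for the Frobenius norm, $[A,B]=AB-BA$, and $D_x$ for the diagonal matrix with diagonal $x$. ``Unitary'' means orthogonal if $\K=\R$. The eigenvalues of a selfadjoint $A$ form the vector $\la(A)$ in non-increasing order and $\la\ua(A)$ in non-decreasing order. The non-increasing rearrangement of a vector $x$ is $x\da$. We write $x\prec y$ (majorization) if the partial sums of $x\da$ are at most those of $y\da$ and the total sums agree. Nonnegative vectors of different lengths are first padded with zeros.

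\pausa
We use the following standard facts (see \cite{Bh}).
\begin{enumerate}
\item[(M1)] $x\prec y$ if and only if $x$ is a convex combination of permutations of $y$, if and only if $\sum\vfi(x_j)\le\sum\vfi(y_j)$ for all convex $\vfi$. It suffices to test smooth $\vfi$. The inequality is strict if $\vfi$ is strictly convex and $x\da\ne y\da$.
\item[(M2)] (Lidskii) $\la\ua(A)+\la(B)\prec\la(A+B)$.
\item[(M3)] (Schur--Horn) A matrix $B\ge0$ over $\K$ is the frame operator of a sequence in $\K^d$ with squared norms $\ca$ if and only if $\ca\prec\la(B)$.
\item[(M4)] If $\vfi$ is convex and $C^1$ on an open interval, then $A\mapsto\tr\vfi(A)$ is convex and $C^1$, with gradient $\vfi'(A)$. It is $C^2$ if $\vfi$ is $C^2$.
\end{enumerate}
We also need three results about dynamics on manifolds.
\begin{enumerate}
\item[(D1)] (\L ojasiewicz \cite{Lo}) On a compact real analytic Riemannian manifold, every gradient trajectory of an analytic function converges to a critical point.
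\item[(D2)] (Unstable manifold theorem, see \cite{Sh}) If the linearization of a smooth vector field at a zero has a positive eigenvalue, some nonconstant trajectory tends to that zero as $t\to-\infty$.
\item[(D3)] (\cite[Theorem 2]{Lee}) Let $\Gamma$ be a $C^1$ self-map of a manifold, with $D\Gamma$ invertible everywhere. The points whose orbit converges to a fixed point at which $D\Gamma$ has an eigenvalue of modulus greater than $1$ form a null set.
\end{enumerate}

\subsection{Frame completions with prescribed norms}

\begin{notas}\label{nots}
Fix a finite, possibly empty, sequence $\cF_0$ in $\K^d$ and $\ca=(a_i)_{i\in\I_k}\in\R_{>0}^k$.
\begin{enumerate}
\item Let $S_0=S_{\cF_0}$, $\la=(\la_j)_{j\in\I_d}=\la\ua(S_0)$ and $\tau=\sum_i a_i$. Matrices are written in an orthonormal basis $\{e_j\}$ with $S_0e_j=\la_je_j$.
\item Let $\T=\{\cG=\{g_i\}_{i\in\I_k}\in(\K^d)^k:\|g_i\|^2=a_i\}$. This product of spheres carries the Euclidean metric and the uniform probability measure. We write $u_i=g_i/\sqrt{a_i}$. The map $N$ sends a sequence of $k$ nonzero vectors to $\T$ by rescaling each vector by a positive factor.
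\item Let $S(\cG)=S_0+S_\cG$ and $s(\cG)=\la(S(\cG))$. The entries of $s(\cG)$ lie in $\cJ=[\la_1,\la_d+\tau]$.
\item Let $\Psi_\vfi(\cG)=\tr\vfi(S(\cG))$ and $\FP(\cG)=\tr S(\cG)^2$.
\item The letters $C$ and $C'$ denote positive constants that may change from line to line. \EOE
\end{enumerate}
\end{notas}

\begin{teo}[\cite{MRuS}]\label{opt}
There is a non-increasing $\mu\in\R^d_{\ge0}$ with $\ca\prec\mu$ such that $\nu=\la+\mu$ satisfies $\nu\prec s(\cG)$ for every $\cG\in\T$.
\end{teo}

\noindent
Indeed, for $\K=\C$ it is shown in \cite{MRuS} that some $\cG^{\rm op}$ satisfies $s(\cG^{\rm op})\prec s(\cG)$ for all $\cG$, and by (M2) we can take $\mu=\la(S_{\cG^{\rm op}})$. The real case follows by restriction.

\pausa
We call $\cG$ \emph{optimal} if $s(\cG)=\nu\da$. Optimal sequences exist over both fields, by (M3) applied to $D_\mu$. The \emph{excess} of $\cG$ is
\[
E_\vfi(\cG)=\Psi_\vfi(\cG)-\sum_{j\in\I_d}\vfi(\nu_j).
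\]
By (M1), $E_\vfi=\Psi_\vfi-\min_\T\Psi_\vfi$ for convex $\vfi$. For strictly convex $\vfi$ it vanishes exactly at the optimal sequences. Also,
\begin{equation}\label{compare}
E_\vfi(\cG)\le E_\psi(\cG)\quad\text{if $\psi-\vfi$ is convex on an interval containing the spectrum of $S(\cG)$.}
\end{equation}

\begin{lem}\label{weights}
There are weights $w_I\ge0$, indexed by the sets $I\subseteq\I_k$ with $1\le|I|\le d$, such that
\begin{equation}\label{w}
\sum_{I\ni i}w_I=a_i\quad(i\in\I_k)\qquad\text{and}\qquad\sum_{|I|\ge j}w_I=\mu_j\quad(j\in\I_d).
\end{equation}
\end{lem}
\begin{proof}
Since $\ca\prec\mu$, we have $\mu_j=0$ for $j>k$. Put $\mu_{d+1}=0$ and regard $\mu$ as the vector $\sum_{m\le\min\{d,k\}}(\mu_m-\mu_{m+1})\mathbf 1_{\I_m}$ of $\R^k$. By (M1), $\ca$ is a convex combination of permutations of this vector. Hence $\ca=\sum_Iw_I\mathbf 1_I$ with $w_I\ge0$ and $\sum_{|I|=m}w_I=\mu_m-\mu_{m+1}$.
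\end{proof}

\section{Critical points of frame completions with prescribed norms}\label{crit}

Let $\vfi$ and $\psi$ be convex and $C^1$ near $\cJ$. Write $S=S(\cG)$ and $X=\vfi'(S)$. By (M4), the gradient of $\Psi_\vfi$ on $\T$ is
\begin{equation}\label{grad}
\nabla\Psi_\vfi(\cG)=\{2(X-c_i)g_i\}_{i\in\I_k}\,,\qquad c_i=\langle Xu_i,u_i\rangle .
\end{equation}
If $m_i$ is the spectral measure of $S$ at the unit vector $u_i$, it follows that
\begin{equation}\label{cov}
\langle\nabla\Psi_\vfi,\nabla\Psi_\psi\rangle=2\sum_{i\in\I_k}a_i\iint(\vfi'(x)-\vfi'(y))(\psi'(x)-\psi'(y))\,dm_i(x)\,dm_i(y)\ \ge0 .
\end{equation}

\subsection{Critical points are global minimizers or strict saddles}

When the vector $v$ in the next proof is zero, the perturbation is the one used in \cite{BF,MRS}. We allow $v\ne0$ and cancel its first order effect with a rotation.

\begin{teo}\label{saddle}
Let $\vfi$ be convex and $C^1$ near $\cJ$, and let $\cG$ be a critical point of $\Psi_\vfi$ with $E_\vfi(\cG)>0$. Then there are $\kappa>0$ and a smooth curve $\cG(t)$ in $\T$, with $\cG(0)=\cG$, such that
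\[
\Psi_\vfi(\cG(t))=\Psi_\vfi(\cG)-\kappa t^2+o(t^2).
\]
In particular, if $\vfi$ is $C^2$, the Hessian of $\Psi_\vfi$ at $\cG$ has a negative eigenvalue.
\end{teo}

\begin{proof}
By \eqref{grad}, $Xg_i=c_ig_i$ for all $i$. So $X$ commutes with $S_\cG$. It also commutes with $S$, hence with $S_0$. We may therefore choose the basis $\{e_j\}$ so that $Xe_j=x_je_j$, with $x_j$ non-increasing on each run of equal $\la_j$. Thus
\begin{equation}\label{order}
j>l\ \text{ and }\ x_j>x_l\ \implies\ \la_j>\la_l .
\end{equation}
By convexity and \eqref{w},
\[
0<E_\vfi(\cG)\le\tr X(S-D_\nu)=\sum_ia_ic_i-\sum_j\mu_jx_j=\sum_Iw_I\Big(\sum_{i\in I}c_i-\sum_{j\le|I|}x_j\Big).
\]
Fix $I$ for which the last bracket is positive, and let $m=|I|$. That bracket equals
\[
\int_\R\big(\#\{i\in I:c_i>c\}-\#\{j\le m:x_j>c\}\big)\,dc .
\]
Hence there is $c$ for which $I_+=\{i\in I:c_i>c\}$ has more elements than $J_+=\{j\le m:x_j>c\}$.

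Since $|J_+|<m$, there is $l\le m$ with $x_l\le c$. Since $|J_+|<|I_+|$, there are scalars $z_i\in\K$ for $i\in I_+$, not all zero, such that $v=\sum_{i\in I_+}z_ig_i$ is orthogonal to $e_j$ for every $j\in J_+$. Put $z_i=0$ for $i\notin I_+$. The vectors $g_i$ with $i\in I_+$ lie in $\gen\{e_j:x_j>c\}$. So they are orthogonal to $e_l$, and
\[
v=\sum_{j\in J}v_je_j\,,\qquad\text{where } J=\{j>m:x_j>c\}.
\]
By \eqref{order}, $\la_j>\la_l$ for $j\in J$. Define
\[
y=\sum_{j\in J}\frac{v_j}{\la_j-\la_l}\,e_j\,,\qquad K=ye_l^*-e_ly^*,\qquad
g_i(t)=\Big(1-\frac{t^2|z_i|^2}{a_i}\Big)^{1/2}g_i+t\,\overline{z_i}\,e_l .
\]
Then $K^*=-K$, and $\cG(t)=\{e^{-tK}g_i(t)\}_{i\in\I_k}$ lies in $\T$ for small $t$. The matrix $S(\cG(t))$ is unitarily equivalent to
\[
A(t)=e^{tK}S_0e^{-tK}+\sum_ig_i(t)g_i(t)^* .
\]
We have $[K,S_0]=-(ve_l^*+e_lv^*)$, while the derivative of the sum at $t=0$ is $ve_l^*+e_lv^*$. The first order terms cancel, and $A(t)=S+t^2Y+O(t^3)$ with
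\[
Y=\sum_i|z_i|^2(e_le_l^*-u_iu_i^*)+\tfrac12[K,[K,S_0]] .
\]
Now $\tr X[K,[K,S_0]]=\tr\,[X,K][K,S_0]$, and $[X,K]=y'e_l^*+e_ly'^*$ with $y'=(X-x_l)y$. Therefore
\[
\tr XY=-\sum_{i\in I_+}|z_i|^2(c_i-x_l)-\sum_{j\in J}|v_j|^2\,\frac{x_j-x_l}{\la_j-\la_l}<0 .
\]
By (M4), $\Psi_\vfi(\cG(t))=\tr\vfi(A(t))=\Psi_\vfi(\cG)+t^2\tr XY+o(t^2)$.
\end{proof}

\subsection{A gradient inequality}

\begin{notas}\label{nots2}
\begin{enumerate}
\item Let $\rho=\rho(\cG)=\frac14\|\nabla\FP(\cG)\|$, so that
\[
\rho^2=\sum_ia_i\,\|Su_i-\langle Su_i,u_i\rangle u_i\|^2 .
\]
\item We write
\begin{equation}\label{proj}
S(\cG)=\sum_\ell b_\ell P_\ell\,,\qquad b_\ell>0,
\end{equation}
using two kinds of orthogonal projections. The first are the $u_iu_i^*$, with weights $a_i$. The second are the projections onto $\gen\{e_m,\dots,e_d\}$, with weights $\la_m-\la_{m-1}$, for those $m$ with $\la_m>\la_{m-1}$ (here $\la_0=0$). The latter are spectral projections of $S_0$.
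\item Let $\Sigma=\{\sum_\ell b_\ell n_\ell: n_\ell\in\{0,\dots,d\}\}$. This finite set does not depend on $\cG$.
\item A vector $y=y\da\in\R^d$ is \emph{non-resonant} if $y_1+\dots+y_r\notin\Sigma$ whenever $y_r=y_{r+1}$. \EOE
\end{enumerate}
\end{notas}

\noindent
We have $\|[S,u_iu_i^*]\|_2^2\le2\rho^2/a_i$ and $[S,S_0]=-[S,S_\cG]$. The spectral projections of $S_0$ are fixed polynomials in $S_0$. Hence
\begin{equation}\label{comm}
\|[S,S_0]\|_2\le C\rho\qquad\text{and}\qquad\|[S,P_\ell]\|_2\le C\rho\quad\text{for all }\ell .
\end{equation}

\begin{rem}\label{generic}
Suppose that $\rho(\cG)=0$. By \eqref{comm}, each eigenprojection $Q$ of $S$ commutes with all the $P_\ell$, so $\tr QS\in\Sigma$. Thus $\FP$ has finitely many critical values.

Suppose also that $\la_1,\dots,\la_d,a_1,\dots,a_k$ are linearly independent over $\mathbb Q$. Then $s(\cG)$ is non-resonant. Indeed, each $g_i$ lies in an eigenspace of $S$. An eigenspace of dimension $m\ge2$ contains some $g_i$, since otherwise $S=S_0$ on it, and $S_0$ has simple spectrum. Consider a partial sum of $s(\cG)$ which includes exactly $j$ of these $m$ equal eigenvalues, with $0<j<m$. Its coefficient of $a_i$ is $j/m$, whereas the elements of $\Sigma$ have integer coefficients. \EOE
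\end{rem}

\noindent
Gradient inequalities with exponent $3/4$ go back to Neeman's work on moment maps \cite{Ne}. The use of integrality below is akin to the coprimality argument of \cite{CFM}.

\begin{pro}\label{loj}
Let $y=s(\mathcal H)$ for some $\mathcal H\in\T$. There are a constant $C$ and a neighborhood of $y$ such that, if $s(\cG)$ lies in that neighborhood and $\eps=\FP(\cG)-\|y\|^2\ge0$, then $\eps^{3/4}\le C\rho(\cG)$. If $y$ is non-resonant, then also $\eps^{1/2}\le C\rho(\cG)$.
\end{pro}

\begin{proof}
Write $s=s(\cG)$. For $r\in\I_{d-1}$ put $\gamma_r=s_r-s_{r+1}$ and $\delta_r=\sum_{j\le r}(s_j-y_j)$. Let $Q$ be the projection onto the span of the first $r$ vectors of an eigenbasis of $S$ ordered as $s$. Comparing entries in that basis gives $\gamma_r\|[Q,P_\ell]\|_2\le\|[S,P_\ell]\|_2$. If $t_j\in[0,1]$ are the eigenvalues of $P_\ell QP_\ell$, then
\[
\dist(\tr QP_\ell,\{0,\dots,d\})\le\sum_j\min\{t_j,1-t_j\}\le2\sum_jt_j(1-t_j)=\|[Q,P_\ell]\|_2^2 .
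\]
Since $s_1+\dots+s_r=\sum_\ell b_\ell\tr QP_\ell$, Eq. \eqref{comm} yields
\begin{equation}\label{integ}
\gamma_r^2\,\dist(s_1+\dots+s_r,\Sigma)\le C\rho^2 .
\end{equation}
Let $s$ be close to $y$. If $y_1+\dots+y_r\in\Sigma$, the distance in \eqref{integ} equals $|\delta_r|$. Otherwise it is bounded below by a positive constant, while $|\delta_r|$ is small. In both cases $\gamma_r^2|\delta_r|\le C\rho^2$.

Let $Z=\eps+\|s-y\|^2$, so that $\eps\le Z$ and $|\delta_r|\le(dZ)^{1/2}$. As $s$ and $y$ have the same sum, summation by parts gives
\[
Z=2\langle s,s-y\rangle=2\sum_{r<d}\gamma_r\delta_r\le C\rho\sum_{r<d}|\delta_r|^{1/2}\le C'\rho\,Z^{1/4}.
\]
This proves the first claim.

Now let $y$ be non-resonant. If $y_r>y_{r+1}$, then $\gamma_r$ is bounded below, so $\gamma_r|\delta_r|\le C\rho^2$. If $y_r=y_{r+1}$, then \eqref{integ} gives $\gamma_r\le C\rho$. Hence $Z\le C(\rho^2+\rho Z^{1/2})$, and so $Z^{1/2}\le C'\rho$.
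\end{proof}

\noindent
We call $(\cG_n)_{n\ge0}$ a \emph{descent sequence} in $\T$ if there is $C$ such that, for all $n$,
\begin{equation}\label{descent}
\rho(\cG_n)^2\le C\big(\FP(\cG_n)-\FP(\cG_{n+1})\big)\qquad\text{and}\qquad\|\cG_{n+1}-\cG_n\|\le C\rho(\cG_n).
\end{equation}
The next proof is the discrete form of \L ojasiewicz's argument, as in \cite{AMA}.

\begin{cor}\label{conv}
Every descent sequence converges to some $\cG_\infty$ with $\rho(\cG_\infty)=0$, and
\[
\FP(\cG_n)-\FP(\cG_\infty)=O(n^{-2}),\qquad\|\cG_n-\cG_\infty\|=O(n^{-1/2}).
\]
Both quantities decay geometrically if $s(\cG_\infty)$ is non-resonant.
\end{cor}

\begin{proof}
Let $\eps_n=\FP(\cG_n)-\lim_m\FP(\cG_m)$ and $\rho_n=\rho(\cG_n)$. If some $\eps_n$ is zero, the sequence is eventually constant with $\rho=0$. So assume that $\eps_n>0$ for all $n$.

The cluster points $y$ of $(s(\cG_n))$ form a compact set, on which $\|y\|^2=\lim_m\FP(\cG_m)$. Cover it by finitely many of the neighborhoods in Proposition \ref{loj}. We get $\eps_n^{3/4}\le C\rho_n$ for large $n$. For such $n$, by \eqref{descent},
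\[
\eps_{n+1}^{-1/2}-\eps_n^{-1/2}\ge\frac{\eps_n-\eps_{n+1}}{2\eps_n^{3/2}}\ge\frac1C\,,\qquad
\eps_n^{1/4}-\eps_{n+1}^{1/4}\ge\frac{\eps_n-\eps_{n+1}}{4\eps_n^{3/4}}\ge\frac{\rho_n}C .
\]
The first inequality gives $\eps_n=O(n^{-2})$. The second gives $\sum_{m\ge n}\rho_m\le C\eps_n^{1/4}$. So $\rho_n\to0$, the sequence converges, and $\|\cG_n-\cG_\infty\|\le C\eps_n^{1/4}$. In the non-resonant case $\eps_n\le C\rho_n^2\le C'(\eps_n-\eps_{n+1})$ for large $n$, which gives geometric decay.
\end{proof}

\section{Descent leads to global minima}\label{main}

\subsection{Monotone paths}

\begin{teo}\label{paths}
Let $\cG\in\T$ be non-optimal. There is a continuous path $\gamma:[0,1]\to\T$ from $\cG$ to an optimal sequence such that
\[
s(\gamma(t'))\prec s(\gamma(t))\quad\text{and}\quad s(\gamma(t'))\ne s(\gamma(t))\qquad\text{whenever } t<t' .
\]
In particular, $\Psi_\vfi\circ\gamma$ is strictly decreasing for every strictly convex $\vfi$, and $\cG$ is not a local minimizer of $\Psi_\vfi$.
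\end{teo}

\begin{proof}
Consider a nonconstant trajectory of $-\nabla\FP$. Along it $\FP$ strictly decreases. By \eqref{cov}, every $\Psi_\vfi$ with $\vfi$ smooth and convex is non-increasing. By (M1), the spectrum strictly decreases for majorization.

If $\cG$ is not critical for $\FP$, follow its trajectory, which converges to a critical point by (D1). At a non-optimal critical point the Hessian of $\FP$ has a negative eigenvalue, by Theorem \ref{saddle}. By (D2) a nonconstant trajectory issues from that point, and by (D1) it ends at a critical point with a smaller value. There are finitely many critical values (Remark \ref{generic}), so finitely many such steps lead to an optimal sequence. Concatenate the closures of these trajectories and reparametrize.
\end{proof}

\subsection{Gradient descent}

Our first main result concerns the usual gradient step on $\T$,
\[
\Gamma(\cG)=N\big(\cG-\eta\,\nabla\Psi_\vfi(\cG)\big),\qquad\eta>0 .
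\]

\begin{teo}\label{gd}
Let $\vfi$ be $C^2$ with $\vfi''>0$ near $\cJ$. There is $\eta_0>0$ such that, for every $0<\eta\le\eta_0$, the iteration $\cG_{n+1}=\Gamma(\cG_n)$ has the following properties.
\begin{enumerate}
\item For every $\cG_0\in\T$ it converges to a critical point $\cG_\infty$, and $\|\cG_n-\cG_\infty\|=O(n^{-1/2})$.
\item For almost every $\cG_0\in\T$ the limit is optimal, and
\[
E_\vfi(\cG_n)=O(n^{-2}),\qquad\|s(\cG_n)-\nu\da\|=O(n^{-1}).
\]
\item These rates are geometric if $s(\cG_\infty)$ is non-resonant. This holds for every $\cG_0$ if the numbers $\la_j$ and $a_i$ are linearly independent over $\mathbb Q$.
\end{enumerate}
\end{teo}

\begin{proof}
Let $0<\alpha\le\vfi''\le\beta$ on $\cJ$. By \eqref{cov},
\[
\langle\nabla\Psi_\vfi,\nabla\FP\rangle\ge8\alpha\rho^2\qquad\text{and}\qquad\|\nabla\Psi_\vfi\|\le2\beta\rho .
\]
For a tangent vector $\xi$ at $\cG$ we have $\|N(\cG+\xi)-\cG\|\le\|\xi\|$ and $\|N(\cG+\xi)-\cG-\xi\|\le C\|\xi\|^2$. Hence
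\[
\|\Gamma(\cG)-\cG\|\le2\beta\eta\rho\qquad\text{and}\qquad\FP(\Gamma(\cG))\le\FP(\cG)-8\alpha\eta\rho^2+C\eta^2\rho^2 ,
\]
with $C$ independent of $\cG$ and $\eta$. For small $\eta$ every orbit is thus a descent sequence, and Corollary \ref{conv} gives item 1.

The map $\Gamma$ is $C^1$, and it tends to the identity in $C^1$ as $\eta\to0$. So $D\Gamma$ is invertible everywhere for small $\eta$. At a critical point, $D\Gamma=\Id-\eta\,{\rm Hess}\,\Psi_\vfi$. If the point is not optimal, this map has an eigenvalue greater than $1$, by Theorem \ref{saddle}. By (D3), $\cG_\infty$ is optimal for almost every $\cG_0$.

For such $\cG_0$, Corollary \ref{conv} gives $\eps_n=\FP(\cG_n)-\|\nu\|^2=O(n^{-2})$. By \eqref{compare}, $E_\vfi(\cG_n)\le\beta\eps_n/2$. Since $\nu\prec s(\cG_n)$, summation by parts gives $\langle\nu\da,s(\cG_n)-\nu\da\rangle\ge0$, so $\|s(\cG_n)-\nu\da\|^2\le\eps_n$. This proves item 2. Item 3 follows from Corollary \ref{conv} and Remark \ref{generic}.
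\end{proof}

\begin{exa}[The exponent $2$ is optimal]\label{ex gd}
Let $d=2$, $\cF_0=\emptyset$ and $\ca=(2,1,1)$, so that $\nu=(2,2)$. Let $\eta$ be small. Put $t_n=\|S(\cG_n)-2\,\Id\|$, and let $\omega_n\in[0,\pi/2]$ be the angle between the lines spanned by the second and third vectors of $\cG_n$. Then
\[
2+t_n\ge\langle Su_1,u_1\rangle\ge3-\cos\omega_n\,,\qquad\text{so}\qquad\omega_n^2\le Ct_n .
\]
One step moves all three lines by the same map of the projective line, induced by $u\mapsto u-2\eta(X-\langle Xu,u\rangle)u$ on unit vectors. Here $X$ may be replaced by $X-\vfi'(2)\Id$. So this map is within $C\eta t_n$ of the identity in $C^1$, and $\omega_{n+1}\ge(1-C\eta t_n)\omega_n$. It follows that
\[
\omega_0^2\,\exp\Big(-C\sum_{m<n}t_m\Big)\le C't_n .
\]
If $\omega_0>0$ and $t_n=o(1/n)$, this gives $t_n\ge n^{-o(1)}$, which is absurd. Since $E_\vfi(\cG_n)\ge\alpha t_n^2$ by \eqref{compare}, we get $\limsup_n n^2E_\vfi(\cG_n)>0$ for almost every $\cG_0$. \EOE
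\end{exa}

\subsection{Simultaneous descent: the Cholesky iteration}

Let $\Pi_x$ be the spectral projection of $S_0$ for $(-\infty,x]$. A matrix $L$ is \emph{block lower triangular} if it leaves every $\ker\Pi_x$ invariant. Its \emph{diagonal blocks} are its compressions to the eigenspaces of $S_0$. Every positive definite $S$ has a unique factorization $S=LL^*$ with $L$ block lower triangular and with positive definite diagonal blocks. This $L=L(S)$ depends smoothly on $S$. It is the usual Cholesky factor if $S_0$ has simple spectrum, and it is $S^{1/2}$ if $S$ commutes with $S_0$.

\begin{fed}
For $\cG\in\T$ such that $S=S(\cG)$ is invertible, let
\[
\Xi(\cG)=N\big(\{L(S)^{-1}g_i\}_{i\in\I_k}\big).
\]
With the weights of Lemma \ref{weights}, we also define
\[
\Delta_I(\cG)=\big|\det\big(\langle u_i,e_j\rangle\big)_{i\in I,\ j\le|I|}\big|^2\qquad\text{and}\qquad
V(\cG)=-\sum_{I:\,w_I>0}w_I\log\Delta_I(\cG).
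\]
By Hadamard's inequality $\Delta_I\le1$, so $V$ takes values in $[0,\infty]$. Finally, let $h(x)=x\log x$. \EOE
\end{fed}

\noindent
The invertibility of $S$ means that $(\cF_0,\cG)$ is a frame. It can always be arranged by adding a positive multiple of $\Id$ to $S_0$, which does not change the optimal sequences. The map $\Xi$ involves no potential, no step size and no knowledge of $\nu$.

\begin{lem}\label{step}
Let $S=S(\cG)=LL^*$, where $L$ is any invertible block lower triangular matrix. Let $\cG'=N(\{L^{-1}g_i\}_i)$ and $r_i=\|L^{-1}u_i\|^{-2}$. Then:
\begin{enumerate}
\item $s(\cG')\prec s(\cG)$;
\item $\FP(\cG)-\FP(\cG')\ge\rho(\cG)^2/\|S\|$;
\item if $L$ is lower triangular and $V(\cG)<\infty$, then $E_h(\cG')\le V(\cG)-V(\cG')$.
\end{enumerate}
\end{lem}

\begin{proof}
By the singular value decomposition, the range of each $P_\ell$ in \eqref{proj} has an orthonormal basis whose image under $L^{-1}$ is orthogonal. For $P_\ell=u_iu_i^*$ we take the vector $u_i$. List the vectors of all these bases as $\{y_p\}$, and let $b_p$ be the weight of the projection to which $y_p$ belongs. Thus $S=\sum_pb_p\,y_py_p^*$. Put
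\[
r_p=\|L^{-1}y_p\|^{-2},\qquad z_p=r_p^{1/2}L^{-1}y_p\,,\qquad q_p=b_p/r_p .
\]
If $P_\ell$ is one of the spectral projections of $S_0$, then $L^{-1}$ maps its range onto itself. So the corresponding $z_p$ form another orthonormal basis of that range. Therefore
\begin{equation}\label{three}
\sum_pq_p\,z_pz_p^*=\Id,\qquad\sum_pq_pr_p\,z_pz_p^*=S(\cG'),\qquad\langle L^*Lz_p,z_p\rangle=r_p .
\end{equation}
If $f$ is a unit eigenvector of $S(\cG')$, its eigenvalue is the average of the $r_p$ with weights $q_p|\langle f,z_p\rangle|^2$. Let $\vfi$ be convex. Jensen's inequality, used twice, gives
\begin{equation}\label{jensen}
\Psi_\vfi(\cG')\le\sum_pq_p\,\vfi(r_p)\le\sum_pq_p\langle\vfi(L^*L)z_p,z_p\rangle=\tr\vfi(L^*L)=\Psi_\vfi(\cG).
\end{equation}
This proves item 1.

For $\vfi(x)=x^2$, the difference between the two sides of the second inequality in \eqref{jensen} is
\[
\sum_pq_p\|(L^*L-r_p)z_p\|^2=\sum_pb_p\|L^{-1}(S-r_p)y_p\|^2\ge\frac1{\|S\|}\sum_ia_i\|(S-r_i)u_i\|^2\ge\frac{\rho^2}{\|S\|}\,.
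\]
This proves item 2.

Now let $L$ be lower triangular, and put $\ell_j=|L_{jj}|^2$. The product of the $r_p$ over our basis of $\gen\{e_m,\dots,e_d\}$ is the squared modulus of the determinant of $L$ on that subspace, that is, $\prod_{j\ge m}\ell_j$. So the first inequality in \eqref{jensen} gives
\[
\Psi_h(\cG')\le\sum_pb_p\log r_p=\sum_ia_i\log r_i+\sum_j\la_j\log\ell_j .
\]
By triangularity, $\Delta_I(\cG')=\Delta_I(\cG)\prod_{i\in I}r_i\big/\prod_{j\le|I|}\ell_j$. Hence, by \eqref{w},
\[
V(\cG)-V(\cG')=\sum_ia_i\log r_i-\sum_j\mu_j\log\ell_j\ \ge\ \Psi_h(\cG')-\sum_j\nu_j\log\ell_j .
\]
All $\nu_j$ are positive, because $\nu\prec s(\cG)$. Moreover $\sum_j\ell_j\le\|L\|_2^2=\tr S=\sum_j\nu_j$. So $\log t\le t-1$ gives $\sum_j\nu_j\log(\ell_j/\nu_j)\le0$, that is, $\sum_j\nu_j\log\ell_j\le\sum_jh(\nu_j)$. Item 3 follows.
\end{proof}

\noindent
For $I\subseteq\I_k$ and $x\in\R$, let $d_\cG(I,x)=\dim\gen\{\Pi_xg_i:i\in I\}$. We can now state our second main result.

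\begin{teo}\label{chol}
Let $\cG_0\in\T$ be such that $(\cF_0,\cG_0)$ is a frame, and let $\cG_{n+1}=\Xi(\cG_n)$.
\begin{enumerate}
\item We have $s(\cG_{n+1})\prec s(\cG_n)$ for all $n$. Moreover, $(\cG_n)$ is a descent sequence, so it converges to some $\cG_\infty$ at the rates of Corollary \ref{conv}.
\item The limit spectrum is determined by the following identity, valid for all $c>0$:
\begin{equation}\label{limit}
\tr\,(S(\cG_\infty)-c)^+=\tr\,(S_0-c)^++\max_{I\subseteq\I_k}\Big(\sum_{i\in I}a_i-\int_0^cd_{\cG_0}(I,x)\,dx\Big).
\end{equation}
\item We have $\sum_{n\ge1}E_h(\cG_n)\le V(\cG_0)$. If $\vfi$ is $C^2$ and $0\le x\vfi''(x)\le M$, with $M>0$, on the convex hull of the spectrum of $S(\cG_0)$, then
\[
E_\vfi(\cG_n)\le\frac{M\,V(\cG_0)}n\qquad\text{for all } n\ge1 .
\]
In particular, $\cG_\infty$ is optimal whenever no $\Delta_I(\cG_0)$ vanishes.
\item Let $\rk S_0+k\ge d$, and let $\cG_0$ be uniformly distributed on $\T$. Then $(\cF_0,\cG_0)$ is almost surely a frame, and
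\[
\E\,V(\cG_0)\le\sum_{j\in\I_d}\mu_j\Big(\log\frac dj+\frac2j\Big),\qquad\text{so that}\qquad
\E\,E_h(\cG_n)\le\frac{\tau(\log d+2)}n .
\]
\end{enumerate}
\end{teo}

\begin{proof}
1. Lemma \ref{step} gives the majorization relation and the first condition in \eqref{descent}. Thus all the matrices $S=S(\cG_n)$ lie in the compact convex set of selfadjoint matrices whose spectrum lies between the extreme eigenvalues of $S(\cG_0)$. On this set the maps $A\mapsto L(A)^{-1}$ and $A\mapsto A^{-1/2}$ are Lipschitz. The set also contains the block diagonal part $\hat S$ of $S$, at which the two maps agree. By \eqref{comm}, $\|S-\hat S\|\le C\rho$. Hence $\|L(S)^{-1}-S^{-1/2}\|\le C\rho$.

Put $\sigma_i=\langle Su_i,u_i\rangle$. The spectral theorem gives $\|S^{-1/2}u_i-\sigma_i^{-1/2}u_i\|\le C\|Su_i-\sigma_iu_i\|$. So $\|\sigma_i^{1/2}L(S)^{-1}u_i-u_i\|\le C\rho$. Normalizing a vector at most doubles its distance to a unit vector, and the second condition in \eqref{descent} follows.

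\pausa
2. See Section \ref{app}.

\pausa
3. Assume that $V(\cG_0)<\infty$. Let $(\tilde\cG_n)$ be the orbit of $\cG_0$ obtained by using the usual lower triangular Cholesky factor in place of $L(S)$. We claim that $\tilde\cG_n=U_n\cG_n$ for unitaries $U_n$ commuting with $S_0$. Suppose that this holds for $n$, and let $\tilde L$ and $L$ be the factors used at that step. Then $U_{n+1}=\tilde L^{-1}U_nL$ is unitary and block lower triangular, so it commutes with $S_0$. Since $\tilde L^{-1}U_n=U_{n+1}L^{-1}$, the claim holds for $n+1$.

The two orbits therefore have the same spectra. By Lemma \ref{step}, $E_h(\cG_{n+1})\le V(\tilde\cG_n)-V(\tilde\cG_{n+1})$. Summing and using $V\ge0$ gives the first assertion. As $E_h(\cG_n)$ is non-increasing, $nE_h(\cG_n)\le V(\cG_0)$. Finally, $Mh-\vfi$ is convex on an interval that contains all the spectra, so $E_\vfi(\cG_n)\le ME_h(\cG_n)$ by \eqref{compare}.

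\pausa
4. The $k\ge\dim\ker S_0$ random vectors, together with the range of $S_0$, span $\K^d$ almost surely. Let $\kappa=\dim_\R\K$. Write $u_i=G_i/\|G_i\|$, where the $G_i$ have independent standard Gaussian real coordinates. Then $\|G_i\|^2$ has law $\chi^2_{\kappa d}$. By the Gram--Schmidt process, the squared modulus of an $m\times m$ minor of $[G_1\cdots G_k]$ is a product of variables with laws $\chi^2_{\kappa j}$, $j\in\I_m$. The standard bounds for the digamma function give $\log p-2/p\le\E\log\chi^2_p\le\log p$. Hence
\[
-\E\log\Delta_I(\cG_0)\le\sum_{j\le|I|}\Big(\log\frac dj+\frac2j\Big).
\]
Multiply by $w_I$ and sum, using \eqref{w}. The last assertion follows from item 3 and $\sum_j\mu_j=\tau$.
\end{proof}

\noindent
If $\mu$ is constant, as for unit norm tight frames, item 4 gives the dimension-free bound $\E\,V(\cG_0)\le3\tau$. In general the factor $\log d$ is needed.

\begin{exa}[The bound in item 4 is asymptotically sharp]\label{ex chol}
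Fix $n\ge1$ and $d\ge3$. Let $k=1$, $a_1=\tau$ and $\la=(1,e^\delta,\dots,e^\delta)$, where $n\delta=\log(d/\log d)$. Let $u$ be the initial unit vector and $p=|\langle u,e_1\rangle|^2$, so that $\E\,p=1/d$.

As $\tau\to0$, the factor $L(S)$ tends to $S_0^{1/2}$. So the $n$-th unit vector tends to $u'=S_0^{-n/2}u/\|S_0^{-n/2}u\|$, uniformly in $u$. Since $\mu=(\tau,0,\dots,0)$, (M4) gives
\[
\lim_{\tau\to0}\frac{E_h(\cG_n)}\tau=\langle(\log S_0)u',u'\rangle=\delta\,(1-|\langle u',e_1\rangle|^2)\ge\delta\,(1-e^{n\delta}p),
\]
again uniformly in $u$. Therefore
\[
\lim_{\tau\to0}\ \frac n\tau\ \E\,E_h(\cG_n)\ \ge\ (\log d-\log\log d)\Big(1-\frac1{\log d}\Big)=(1-o(1))\log d .
\]
\EOE
\end{exa}

\begin{rem}\label{open}
If $S_0$ is a multiple of $\Id$, the same function $V$ controls the ordinary gradient flow $\cG(t)$ of $-\Psi_\vfi$, for any convex $\vfi$ of class $C^2$. In this case $\Psi_\vfi$ is unitarily invariant. After a time-dependent unitary change of coordinates the flow reads $\dot g_i=-2(Y-c_i)g_i$, where $Y$ is lower triangular with real diagonal and $Y+Y^*=2X$. In these coordinates, \eqref{w} and convexity give
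\[
\frac{dV}{dt}=-4\Big(\sum_ia_ic_i-\sum_j\mu_jX_{jj}\Big)=-4\tr X(S-D_\nu)\le-4E_\vfi .
\]
Hence $E_\vfi(\cG(t))\le V(\cG(0))/(4t)$. This gives a rate for the flow of \cite{MNSV}, with arbitrary norms and potentials.

For a general $S_0$ this change of coordinates is not available. We do not know whether gradient descent from a random start then reaches excess $\eps$ in a number of steps that is polynomial in $d$, $k$ and $1/\eps$, uniformly over bounded data. \EOE
\end{rem}

\section{An application: frame operator distances}\label{appl}

Given a positive semidefinite $B$, Strawn \cite{St} considered the distance $\Theta(\cG)=\|B-S_\cG\|_2$ on $\T$, together with a descent method to minimize it. He conjectured that its local minimizers are global when $k\ge d$ and $\ca\prec\la(B)$. This was proved in \cite{MRS} without either hypothesis. Our results give convergence guarantees of the kind that motivated the conjecture.

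Fix $\sigma>\|B\|$ and choose $\cF_0$ with $S_0=\sigma\Id-B$. Then every completion is a frame.

\begin{cor}
Let $B\ge0$ and $\ca\in\R^k_{>0}$ be arbitrary, and let $\K=\R$ or $\C$.
\begin{enumerate}
\item Every critical point of $\Theta^2$ with positive semidefinite Hessian is a global minimizer.
\item For each small enough step size and almost every $\cG_0$, gradient descent for $\Theta^2$ converges to a sequence that minimizes every unitarily invariant norm of $B-S_\cG$ on $\T$. If $\ca\prec\la(B)$, then $\|B-S_{\cG_n}\|_2=O(1/n)$.
\item Along the iteration $\cG_{n+1}=\Xi(\cG_n)$, every unitarily invariant norm of $B-S_{\cG_n}$ is non-increasing, and
\[
\Theta(\cG_n)^2-\min_\T\Theta^2\le\frac{2\,\|S(\cG_0)\|\,V(\cG_0)}n\qquad\text{for all } n\ge1 .
\]
\end{enumerate}
\end{cor}

\begin{proof}
We have $B-S_\cG=\sigma\Id-S(\cG)$, so $\Theta^2=\Psi_\vfi$ for $\vfi(x)=(\sigma-x)^2$. A unitarily invariant norm of $\sigma\Id-S(\cG)$ is a symmetric convex function of $s(\cG)$. By (M1) it is monotone for majorization. The three items now follow from Theorems \ref{saddle}, \ref{gd} and \ref{chol}, respectively.
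\end{proof}

\section{Appendix: on the limit of the Cholesky iteration}\label{app}

We prove Eq. \eqref{limit}, using item 1 of Theorem \ref{chol}. Write $L_n=L(S(\cG_n))$ and $S_\infty=S(\cG_\infty)$, and fix $c>0$. Since $S_0\ge0$, every orthogonal projection $Q$ satisfies
\begin{equation}\label{layer}
\tr Q(S_0-c)=\tr Q(S_0-c)^+-\int_0^c\tr(Q\Pi_x)\,dx .
\end{equation}
Each $L_n^{-1}$ maps $\ker\Pi_x$ onto itself. So $\Pi_xL_n^{-1}=\Pi_xL_n^{-1}\Pi_x$, and this map is invertible on the range of $\Pi_x$. Hence $d_{\cG_n}(I,x)$ does not depend on $n$. We denote it by $d(I,x)$.

\begin{proof}[Proof of the inequality $\ge$ in Eq. \eqref{limit}]
Fix $n$ and $I$, and write $\cG_n=\{g_i\}$. Let $Q$ be the projection onto $\gen\{g_i:i\in I\}+\ker\Pi_c$. Then $\tr QS_{\cG_n}\ge\sum_{i\in I}a_i$ and $\tr Q(S_0-c)^+=\tr\,(S_0-c)^+$. For $x\le c$ we have $\tr(Q\Pi_x)\le\rk(\Pi_xQ)=d(I,x)$. By \eqref{layer},
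\[
\tr\,(S(\cG_n)-c)^+\ge\tr Q(S(\cG_n)-c)\ge\tr\,(S_0-c)^++\sum_{i\in I}a_i-\int_0^cd(I,x)\,dx .
\]
Now let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of the inequality $\le$ in Eq. \eqref{limit}]
Since $\rho(\cG_\infty)=0$, the vectors $g_i^\infty$ of $\cG_\infty$ are eigenvectors of $S_\infty$, and $S_\infty$ commutes with $S_0$. In particular $L_n^{-1}\to A=S_\infty^{-1/2}$. Let $Q$ be the spectral projection of $S_\infty$ for $(c,\infty)$, and let $I=\{i:Qg_i^\infty=g_i^\infty\}$. As $Q$ commutes with each $\Pi_x$, Eq. \eqref{layer} gives
\[
\tr\,(S_\infty-c)^+=\sum_{i\in I}a_i+\tr Q(S_0-c)\le\sum_{i\in I}a_i+\tr\,(S_0-c)^+-\int_0^c\rk(Q\Pi_x)\,dx .
\]
So it suffices to prove that $d(I,x)\le\rk(Q\Pi_x)$ for every $x$.

Let $\theta=\|AQ\|<c^{-1/2}$ and $H_n=L_{n-1}^{-1}\cdots L_0^{-1}$, and write $\cG_0=\{g_i^0\}$. The vector $H_ng_i^0$ is a positive multiple of the $i$-th vector of $\cG_n$. So, for $i\in I$,
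\[
\frac{\|H_{n+1}g_i^0\|}{\|H_ng_i^0\|}\longrightarrow\frac{\|Ag_i^\infty\|}{\|g_i^\infty\|}\le\theta .
\]
For $v\in\gen\{g_i^0:i\in I\}$ put $v_n=\Pi_xH_nv$. It follows that
\begin{equation}\label{slow}
\limsup_n\|v_n\|^{1/n}\le\theta .
\end{equation}
Choose $\eps>0$ with $4\eps<c^{-1/2}-\theta$, and choose $n_1$ such that $\|L_n^{-1}-A\|\le\eps$ for $n\ge n_1$. Since $v_{n+1}=\Pi_xL_n^{-1}v_n$ and $A$ commutes with $\Pi_x$, we have $\|v_{n+1}-Av_n\|\le\eps\|v_n\|$ for $n\ge n_1$.

As $v$ varies, $v_{n_1}$ fills a subspace of dimension $d(I,x)$ of the range of $\Pi_x$. Suppose that $d(I,x)>\rk(Q\Pi_x)$. Then we can choose $v$ with $v_{n_1}\ne0$ and $Qv_{n_1}=0$. Let $Q^\perp=\Id-Q$; on its range, $A\ge c^{-1/2}$. If $n\ge n_1$ and $\|Qv_n\|\le\|Q^\perp v_n\|$, then
\[
\|Qv_{n+1}\|\le(\theta+2\eps)\|Q^\perp v_n\|\le(c^{-1/2}-2\eps)\|Q^\perp v_n\|\le\|Q^\perp v_{n+1}\| .
\]
By induction these inequalities hold for all $n\ge n_1$. Hence $\liminf_n\|v_n\|^{1/n}\ge c^{-1/2}-2\eps>\theta$, which contradicts \eqref{slow}.
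\end{proof}

\end{document}
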